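\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Dfd}{\mathcal D_{\mathrm{fd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cone}{Cone}

\title{Grassmannian cluster categories are determined by their quivers}
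\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Zhang proved that the quiver of a Grassmannian cluster algebra carries a unique non-degenerate potential. We prove that uniqueness holds without assuming that there is a potential. Over any field, a Hom-finite algebraic triangulated category with a cluster structure of Grassmannian type, or of any positroid type, is equivalent to the usual cluster category and has a unique dg enhancement. No Calabi--Yau condition is assumed. For $2$-Calabi--Yau categories we obtain the same conclusion for a larger class of quivers, which extends the recognition theorem of Keller and Reiten. As an application, cluster automorphisms lift to auto-equivalences of all these categories. We also show that the two conjectures of Chang and Zhang on arbitrary quivers with potentials are false, even in the Jacobi-finite case.
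\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A skew-symmetric cluster algebra is determined by a quiver, but its categorifications are built from more data. The construction of Derksen--Weyman--Zelevinsky \cite{DWZ} and Amiot \cite{A} needs a potential. For Grassmannians one may also use modules over preprojective algebras \cite{GLS} or Cohen--Macaulay modules \cite{JKS}. In this paper we ask how much of a categorification is forced by the quiver.

Chang and Zhang \cite[Theorem 0.2 and Section 2.3]{CZ} showed that a Grassmannian quiver $Q$ has only one non-degenerate potential $W_Q$ up to right equivalence, and that $W_Q$ is rigid. By Koszul duality, a potential is a \emph{cyclic} $A_\infty$-structure on the Ext-algebra of a collection of $3$-spherical objects. Our first result is that uniqueness holds among all $A_\infty$-structures. Call $Q$ a \emph{positroid quiver} if it is mutation equivalent to the principal part of the quiver of a Postnikov diagram, with any strand permutation. The permutation $i\mapsto i+k$ gives the Grassmannian quivers.

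\begin{Theorem}\label{A}
Let $Q$ be a positroid quiver. Over any field, every non-degenerate spherical collection of type $Q$ is equivalent to the collection of simple modules over the Ginzburg algebra of $(Q,W_Q)$.
\end{Theorem}

Here non-degeneracy means, as for potentials, that mutation never creates loops or $2$-cycles; see Definition \ref{def:sph}.

From this we deduce a recognition theorem. A \emph{categorification} of $Q$ is a Hom-finite algebraic triangulated category with a cluster tilting object which has quiver $Q$ and can be mutated indefinitely without creating loops or $2$-cycles (Definition \ref{def:cat}). In Definition \ref{def:classes} we introduce a class $\cP^\circ$ of quivers, closed under mutation. It contains all acyclic quivers, all positroid quivers, and the triangular extensions of Postnikov quivers along vertices next to the boundary.

\begin{Theorem}\label{B}
Let $(\cC,T)$ be a categorification of $Q$ over any field. Assume that either
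\begin{enumerate}
\item $Q$ is a positroid quiver, or
\item $Q\in\cP^\circ$ and $\cC$ is $2$-Calabi--Yau.
\end{enumerate}
Then there is a triangle equivalence from the generalized cluster category $\cC_{(Q,W_Q)}$ to $\cC$ which takes the canonical cluster tilting object to $T$, summand by summand. Moreover, $\cC$ has a unique dg enhancement up to quasi-equivalence.
\end{Theorem}

Let us compare this with earlier work. Ladkani \cite{L} proved uniqueness of the non-degenerate potential throughout the Kontsevich--Soibelman class $\cP$, which contains the positroid quivers by Muller--Speyer \cite{MS}. Hua--Zhou \cite{HZ} recently proved a uniqueness theorem for rigid potentials on arbitrary quivers. These results compare categories that are already known to come from potentials. Whether every algebraic $2$-Calabi--Yau category with a cluster tilting object does so in characteristic zero is Amiot's conjecture. It was verified for the categories of \cite{GLS} in \cite{ART}, using their construction. Keller--Liu \cite{KL} proved a variant in which a pseudo-compact dg enhancement is assumed to carry a right Calabi--Yau structure, that is, a non-degenerate functional on cyclic homology. Together with \cite{L}, this gives the equivalence in Theorem \ref{B} under those additional assumptions.

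Theorem \ref{B} needs no structure on the enhancement and no restriction on the characteristic. In case (1), the Calabi--Yau property is itself part of the conclusion. For acyclic $Q$, case (2) is the theorem of Keller--Reiten \cite{KR08}. We do not know whether $\cP^\circ$ can be replaced by all of $\cP$; see Remark \ref{rem:open}.

Our induction over mutations and triangular extensions follows \cite{L}. For potentials the extension step is immediate, since no cycle uses a new arrow. Without a potential the two halves may be glued with a twist, similar to the Nakayama twist of a twisted superpotential \cite{BSW}. The main work is to show that this twist is the only freedom, and then to remove it.

Chang and Zhang used their theorem to lift cluster automorphisms to auto-equivalences. They conjectured that such lifts always exist, and that within the mutation class of any non-degenerate quiver with potential the quiver determines the potential \cite[Conjectures 3.2 and 3.3]{CZ}.

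\begin{Theorem}\label{C}
Over $\mathbb C$, the lifting conjecture holds for every categorification as in Theorem \ref{B}. In general both conjectures are false, already for Jacobi-finite quivers with potentials.
\end{Theorem}

Section 1 contains the definitions and the results that we quote. Theorems \ref{A} and \ref{B} are proved in Section 2, and Theorem \ref{C} in Section 3.

\section*{Conventions}

The ground field $K$ is arbitrary, categories and functors are $K$-linear, and $D=\Hom_K(-,K)$. Quivers are finite. The path $ba$ means first $a$, then $b$. Modules are right modules. We write $\Ext^m(X,Y)=\Hom(X,Y[m])$, and $l=\bigoplus_i Ke_i$ for the span of the vertex idempotents. A category is $2$-Calabi--Yau if $\Hom(X,Y[2])\cong D\Hom(Y,X)$ naturally in $X$ and $Y$.

\section{Preliminaries}

\subsection{Quivers with potentials}
We refer to \cite{DWZ} for quivers with potentials (QPs), right equivalence, mutation, rigidity and non-degeneracy. Given $Q$, let $\widetilde Q$ be the graded quiver with the arrows $a$ of $Q$ in degree $0$, opposite arrows $a^*$ in degree $-1$, and a loop $t_i$ of degree $-2$ at each vertex. Put $t=\sum t_i$. The \emph{Ginzburg algebra} $\Gamma=\Gamma(Q,W)$ is the complete path algebra of $\widetilde Q$ with differential
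\[
da^*=\partial_aW,\qquad dt=\sum_a[a,a^*].
\]
The Jacobian algebra is $J(Q,W)=H^0\Gamma$. If it is finite dimensional, the generalized cluster category is $\cC_{(Q,W)}=\per\Gamma/\Dfd(\Gamma)$, where $\Dfd$ consists of the dg modules with finite dimensional total cohomology \cite{A}.

A \emph{triangular extension} of $Q'$ and $Q''$ is obtained from their disjoint union by adding arrows, possibly none, from $Q'$ to $Q''$. The class $\cP$ is generated from the quiver with one vertex and no arrows by mutations and triangular extensions.

\begin{proposition}[{\cite[Section 4]{L}}]\label{lad}
A quiver $Q\in\cP$ has a unique non-degenerate potential $W_Q$ up to right equivalence. It is rigid, and $J_Q=J(Q,W_Q)$ is finite dimensional.
\end{proposition}

The proof uses only mutation and restriction of QPs, and is valid over any field.

\begin{definition}\label{def:classes}
A vertex $i$ of $Q\in\cP$ is \emph{thin} if $e_iJ_Qe_i=Ke_i$. It is \emph{scalar} if $ze_i\in Ke_i$ for every central $z\in J_Q$. We define two subclasses of $\cP$, both generated from the one-vertex quiver by mutations and certain triangular extensions.
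\begin{itemize}
\item For $\cL$, at most one arrow is added, and its ends are thin in $Q'$ and $Q''$.
\item For $\cP^\circ$, any number of arrows is added, and their ends are scalar in $Q'$ and $Q''$.
\end{itemize}
\end{definition}

Thin vertices are scalar, so $\cL\subseteq\cP^\circ$. All vertices of an acyclic quiver are thin, so $\cP^\circ$ contains the acyclic quivers.

\subsection{Spherical collections}\label{sec:sph}

\begin{definition}\label{def:sph}
A finite family $\cS=(S_i)$ of objects in an algebraic triangulated category is a \emph{spherical collection} if
\begin{enumerate}
\item $\Ext^{<0}(S_i,S_j)=0$, $\dim\Hom(S_i,S_j)=\delta_{ij}$ and $\dim\Ext^3(S_i,S_i)=1$;
\item for all $i,j,m$, composition
$\Ext^{3-m}(S_j,S_i)\times\Ext^m(S_i,S_j)\to\Ext^3(S_i,S_i)$
is a perfect pairing of finite dimensional spaces.
\end{enumerate}
Its \emph{type} is the quiver with $\dim\Ext^1(S_j,S_i)$ arrows from $i$ to $j$. If there is no loop at $k$, the \emph{mutation} $\mu_k\cS$ consists of $S'_k=S_k[1]$ and, for $j\ne k$, the universal extensions
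\begin{equation}\label{tilt}
S_k\otimes D\Ext^1(S_j,S_k)\longrightarrow S'_j\longrightarrow S_j\longrightarrow S_k[1]\otimes D\Ext^1(S_j,S_k).
\end{equation}
We call $\cS$ \emph{non-degenerate} if it and all its iterated mutations are spherical collections whose types have no loops or $2$-cycles. We call it \emph{balanced} if, in addition, on the extension closure of each of these collections there is a natural isomorphism
\begin{equation}\label{bal}
D\Ext^3(L,M)\cong\Hom(M,L).
\end{equation}
\end{definition}

One recovers $\cS$ from $\mu_k\cS$, because $S_j$ is the cone of the evaluation map $\Hom(S_k,S'_j)\otimes S_k\to S'_j$. If $\cS$ is non-degenerate of type $Q$, then $\mu_k\cS$ has type $\mu_kQ$, as one sees by applying the Euler form to \eqref{tilt}. A mutation of a subcollection is a subcollection of the mutation. Hence subcollections inherit the properties of being non-degenerate and balanced.

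Two collections are \emph{equivalent} if the dg algebras $\REnd(\bigoplus S_i)$ are quasi-isomorphic over $l$. We use the standard Koszul dual description of equivalence classes; see \cite{K}, \cite[Appendix]{KY} and \cite[Section 2]{KaY}. Give $\Ext^*(\bigoplus S_i,\bigoplus S_i)$ its minimal $A_\infty$-structure. The dual of its bar construction is a complete dg path algebra $B(\cS)$ whose differential has no linear terms. We call it the \emph{model} of $\cS$. Two collections are equivalent exactly when their models are continuously isomorphic over $l$. The collection $\cS$ is equivalent to the collection of vertex simples of $B(\cS)$, and its extension closure is the category of finite dimensional nilpotent $H^0B(\cS)$-modules.

The generators of $B(\cS)$ of degree $1-m$ are dual to $\Ext^m$, and the quadratic part of the differential is dual to composition. Thus, if $\cS$ has type $Q$, the underlying graded quiver of $B(\cS)$ is $\widetilde Q$. Condition (2) says that the coefficients in $dt$ of the paths $ab^*$ form an invertible matrix, and so do those of the paths $b^*a$. The model of a subcollection is obtained by deleting the other vertices.

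We call $\cS$ \emph{standard} if $B(\cS)\cong\Gamma(Q,W)$ for some reduced potential $W$.

\begin{proposition}[{\cite[Theorem 3.2 and Lemma 3.12]{KY}}]\label{ky}
Let $(Q,W)$ be a reduced QP without loops and without $2$-cycles at $k$. If $\cS$ has model $\Gamma(Q,W)$, then $\mu_k\cS$ has model $\Gamma(\mu_k(Q,W))$.
\end{proposition}

Mutation of QPs is an involution, and mutation of collections can be undone. So a non-degenerate collection $\cS$ is standard if and only if $\mu_k\cS$ is. In that case its potential is non-degenerate.

\subsection{Categorifications}
The following is the notion of a cluster structure from \cite{BIRS}, imposed on one mutation class.

\begin{definition}\label{def:cat}
A \emph{categorification} of $Q$ is a Hom-finite Krull--Schmidt algebraic triangulated category $\cC$ with a basic cluster tilting object $T=\bigoplus T_i$ whose endomorphism algebra has quiver $Q$, subject to the following conditions.
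\begin{enumerate}
\item Each $\End(T_i)$ has residue field $K$, and the quiver has no loops or $2$-cycles.
\item For each $k$ there is an indecomposable $T_k^*\notin\add T$ such that $\mu_kT=T/T_k\oplus T_k^*$ is cluster tilting, and there are triangles
\[
T_k^*\to E\to T_k\to T_k^*[1],\qquad T_k\to E'\to T_k^*\to T_k[1]
\]
with $E,E'\in\add(T/T_k)$.
\item Conditions (1) and (2) also hold for all iterated mutations of $T$.
\end{enumerate}
\end{definition}

If $\cC$ is $2$-Calabi--Yau, condition (2) is automatic \cite{IY}. The pair $(\cC^{op},T)$ is a categorification of $Q^{op}$. The maps $E\to T_k$ and $T_k\to E'$ are minimal $\add(T/T_k)$-approximations. As there are no loops, their components form bases of the irreducible maps in $\add T$ ending, respectively starting, at $T_k$.

\section{Uniqueness of categorifications}

\subsection{Triangular extensions}
Let $Q$ be a triangular extension of $Q',Q''\in\cP$. In this subsection the letter $a$ denotes an arrow of $Q'$ or $Q''$, and $c$ denotes an arrow from $Q'$ to $Q''$. Let $A$ be the complete path algebra of $Q$, put $W=W_{Q'}+W_{Q''}$, and let $J=J(Q,W)$. If $V$ is the span of the arrows $c$, then
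\begin{equation}\label{J}
J=J_{Q'}\oplus J_{Q''}\oplus(J_{Q''}\otimes_lV\otimes_lJ_{Q'}).
\end{equation}
Let $\cS$ be a non-degenerate spherical collection of type $Q$ whose subcollections on $Q'$ and $Q''$ are standard.

\begin{lemma}\label{normal}
There are generators of $B=B(\cS)$, and a continuous automorphism $\sigma$ of $A$ fixing $l$ and all arrows $a$, such that
\begin{equation}\label{nf}
da^*=\partial_aW,\qquad dc^*=0,\qquad
dt=\sum_a[a,a^*]+\sum_c\bigl(\sigma(c)c^*-c^*c\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Propositions \ref{lad} and \ref{ky}, the two subcollections have models $\Gamma(Q',W_{Q'})$ and $\Gamma(Q'',W_{Q''})$. Choose the generators $a,a^*,t_i$ of $B$ accordingly. The only generators leading from $Q''$ to $Q'$ are the $c^*$, which have degree $-1$. So no path of degree $0$ leads from $Q''$ to $Q'$. This gives $dc^*=0$ and $da^*=\partial_aW$.

For the same reason, a cycle of degree $-1$ which meets both $Q'$ and $Q''$ contains exactly one letter of the form $c^*$ and one of the form $c$, and all its other letters are arrows $a$. Call such cycles \emph{mixed}. Then $dt=\sum[a,a^*]+m$, where $m$ is a series of mixed cycles.

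We can rotate the terms of $m$ by changing the generators $a^*$. Indeed, if $an$, respectively $na$, is a term of $m$, then $n$ has degree $-1$, is parallel to $a^*$, and satisfies $dn=0$. Moreover
\[
[a,a^*]+an=[a,a^*+n]+na,\qquad [a,a^*]+na=[a,a^*-n]+an.
\]
Taking $a^*\pm n$ as the new generator leaves $da^*$ unchanged. It does not affect the other mixed terms, since they contain no $a^*$. Rotate each mixed cycle based in $Q'$ by the first identity until its leftmost letter is of the form $c^*$. Rotate each one based in $Q''$ by the second identity until its rightmost letter is of this form. Each cycle needs finitely many steps, and there are finitely many cycles of each length. So the total change of generators converges. It is invertible, because each $n$ has length at least two.

We now have
\[
m=\sum_c\bigl(g(c)c^*-c^*f(c)\bigr)
\]
with $f(c),g(c)\in A$ parallel to $c$. By Definition \ref{def:sph}(2), the linear parts of $f$ and $g$ are invertible on $V$. Take the $f(c)$ as the new arrows $c$, and let $\sigma(c)$ be $g(c)$ expressed in the new arrows.
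\end{proof}

In particular $H^0B=J$. Since $\sigma$ fixes the relations $\partial_aW$, it induces an automorphism of $J$. Write $L_\sigma$ for the twist of a $J$-module $L$ by this automorphism.

\begin{lemma}\label{nakayama}
For finite dimensional $J$-modules $L,M$ there is a natural isomorphism
\[
D\Ext^3_B(L,M)\cong\Hom_J(M,L_\sigma).
\]
If $\cS$ is balanced, then $\sigma$ is an inner automorphism of $J$.
\end{lemma}

\begin{proof}
Let $V_p$ be the span of the generators of degree $-p$. The standard bimodule resolution of a path algebra shows that $\Ext_B^*(L,M)$ is the cohomology of
\[
\Hom_l(L,M)\to\Hom_l(L\otimes_lV_0,M)\to\Hom_l(L\otimes_lV_1,M)\to\Hom_l(L\otimes_lV_2,M).
\]
The last term is $\Hom_l(L,M)$. Write linear maps on the right. An element of the third term is a family of maps $n_a,n_c$, one for each generator $a^*,c^*$. Its image is obtained by substituting them into $dt$:
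\[
\sum_a(an_a-n_aa)+\sum_c\bigl(\sigma(c)n_c-n_cc\bigr).
\]
The trace pairing identifies $D\Hom_l(L,M)$ with $\Hom_l(M,L)$. Pairing the last expression with $\varphi\in\Hom_l(M,L)$ gives
\[
\sum_a\operatorname{tr}\bigl(n_a(\varphi a-a\varphi)\bigr)+\sum_c\operatorname{tr}\bigl(n_c(\varphi\sigma(c)-c\varphi)\bigr).
\]
This vanishes for all $n_a,n_c$ exactly when $\varphi$ is a module map $M\to L_\sigma$.

If $\cS$ is balanced, then \eqref{bal} and Yoneda's lemma give $L_\sigma\cong L$ naturally in $L$. For $L=J$ this is an isomorphism of bimodules, so $\sigma$ is inner.
\end{proof}

\begin{proposition}\label{glue}
The collection $\cS$ is standard in each of the following cases.
\begin{enumerate}
\item There is at most one arrow $c$, and its ends are thin.
\item The ends of all arrows $c$ are scalar, and $\cS$ is balanced.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We find scalars $\lambda_i\in K^\times$, constant on the connected components of $Q'$ and $Q''$, such that
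\begin{equation}\label{scal}
\sigma(c)=\lambda_j\lambda_i^{-1}c\quad\text{in $J$, for every $c\colon i\to j$.}
\end{equation}
In case (1), formula \eqref{J} gives $e_jJe_i=Kc$, and the claim follows.

In case (2), Lemma \ref{nakayama} says that $\sigma$ is conjugation by a unit $z\in J$. Since $z$ commutes with $l$, it lies in $J_{Q'}\times J_{Q''}$. Since it commutes with the arrows $a$, it is central there. Let $\lambda_i$ be the constant term of $ze_i$. Comparing linear terms in $za=az$ shows that $\lambda$ is constant on components. At a scalar vertex we have $ze_i=\lambda_ie_i$, and \eqref{scal} follows.

\textbf{Step 2.} Take as new generators $\lambda_i^{-1}t_i$, together with $\lambda_i^{-1}a^*$ and $\lambda_i^{-1}c^*$ for the arrows $a$ and $c$ starting at $i$. The formulas \eqref{nf} keep their shape. The potential is multiplied by a non-zero constant on each component, and $\sigma(c)$ is multiplied by $\lambda_i\lambda_j^{-1}$. So we may assume that $\sigma(c)=c$ in $H^0B$.

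\textbf{Step 3.} Choose $y_c$ of degree $-1$, parallel to $c$, with $dy_c=\sigma(c)-c$. Replace $t$ by $t-\sum_c y_cc^*$. This is an invertible change of the generators $t_i$. Since $dc^*=0$, the new generators satisfy
\[
dt=\sum_a[a,a^*]+\sum_c[c,c^*].
\]
As $\partial_cW=0$, we have identified $B$ with a Ginzburg algebra.
\end{proof}

\begin{Theorem}\label{collections}
Let $\cS$ be a non-degenerate spherical collection of type $Q$. Suppose that $Q\in\cL$, or that $Q\in\cP^\circ$ and $\cS$ is balanced. Then $B(\cS)\cong\Gamma(Q,W_Q)$.
\end{Theorem}

\begin{proof}
We show that $\cS$ is standard, by induction on the number of operations used to construct $Q$. For one vertex, $B(\cS)=K[t]$ with zero differential. For a mutation, use Proposition \ref{ky} and the remark after it. For a triangular extension, the two subcollections inherit the hypotheses and are standard by induction, so Proposition \ref{glue} applies. Finally, the potential of $\cS$ is non-degenerate, so it is right equivalent to $W_Q$ by Proposition \ref{lad}. Right equivalent potentials have isomorphic Ginzburg algebras \cite[Lemma 2.9]{KY}.
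\end{proof}

\subsection{Postnikov diagrams}
Let $\Delta$ be a Postnikov diagram of reduced type, with arbitrary strand permutation. Its iced quiver has a \emph{fundamental cycle} around each oriented region. Let $Q(\Delta)$ be the principal part, and let $W(\Delta)$ be the signed sum of the fundamental cycles contained in it, as in \cite{CZ}. In the dimer algebra of $\Delta$, the two paths which complete an internal arrow to a fundamental cycle are set equal. The algebra $J(Q(\Delta),W(\Delta))$ is the quotient of the dimer algebra by the frozen vertices. We use two known facts. A disconnected diagram is treated one component at a time.

\begin{itemize}
\item[(P1)] In the dimer algebra, all fundamental cycles based at a vertex $i$ are equal to one element $\omega_i$, and every cycle based at $i$ is a power of $\omega_i$. See \cite[Section 9]{BKM} and, for general permutations, \cite[Section 2]{CKP}. This is a statement about paths, so it does not depend on $K$.
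\item[(P2)] If $Q(\Delta)$ is not empty, it is mutation equivalent to some $Q(\Delta')$ with a vertex $x$ such that $x$ meets at most one arrow of $Q(\Delta')$, and deleting $x$ leaves a positroid quiver or the empty quiver. This is the inductive step of Muller--Speyer \cite[Section 4]{MS}, where $x$ is the square face between two consecutive bridges. See also the leaf recurrence in \cite{GL}.
\end{itemize}

By (P1), if $i$ lies on a fundamental cycle through a frozen vertex, then every cycle at $i$ vanishes in $J(Q(\Delta),W(\Delta))$. Also $\omega_i^m$ and $\omega_j^m$ agree up to rotation whenever $i$ and $j$ lie on a common fundamental cycle. Moving towards the boundary, we recover the known fact that $W(\Delta)$ is rigid, and hence non-degenerate.

\begin{proposition}\label{positroid}
Every positroid quiver belongs to $\cL$.
\end{proposition}

\begin{proof}
Use induction on the number of vertices; the case of one vertex is clear. We may assume that $Q=Q(\Delta')$ and $x$ are as in (P2). Then $Q'=Q\setminus\{x\}$ belongs to $\cL$. If $x$ is isolated, we are done. Otherwise let $y$ be its neighbour. We must show that $y$ is thin in $Q'$.

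Take a fundamental cycle containing the arrow between $x$ and $y$. It contains a second arrow at $x$, whose other end must be frozen. Thus every cycle at $y$ vanishes in $J(Q,W(\Delta'))$, and also in its quotient $J(Q',W(\Delta')|_{Q'})$. The restricted potential is rigid \cite[Proposition 8.9]{DWZ}, so this quotient is $J_{Q'}$ by Proposition \ref{lad}.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{collections} and Proposition \ref{positroid}. We also see that a vertex of $Q(\Delta)$ is thin whenever it shares a fundamental cycle with a frozen vertex. So triangular extensions along such vertices belong to $\cP^\circ$, as claimed in the introduction.

\subsection{From categories to collections}
Let $(\cC,T)$ be a categorification of any quiver $Q$. We attach a spherical collection to it and show that the collection determines $\cC$. For $2$-Calabi--Yau categories the ideas are due to Keller--Reiten \cite{KR07} and Kalck--Yang \cite{KaY,KaY3}. We give proofs because we make no Calabi--Yau assumption.

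Fix a dg enhancement and put $\mathbb A=\REnd(T)$. Since $\cC=\add T*\add T[1]$, we have $\cC\simeq\per\mathbb A$. Here $*$ denotes the class of extensions. Let $B_T=\tau_{\le0}\mathbb A$, abbreviated to $B$, and let $\pi\colon\per B\to\cC$ be the induction functor. Put $P_i=e_iB$, so that $\pi P_i=T_i$. Let $\cS_T=(S_i)$ be the simple modules over $H^0B=\End(T)$.

Write $\per_{[r,s]}=\add B[r]*\dots*\add B[s]$. Since $H^1\mathbb A=0$, there is a triangle of $B$-bimodules
\begin{equation}\label{trunc}
B\to\mathbb A\to\tau_{\ge2}\mathbb A\to B[1].
\end{equation}
If $X\in\per_{[r,r']}$ and $Y\in\per_{[s',s]}$, it follows that the cone of $\RHom(X,Y)\to\RHom(\pi X,\pi Y)$ has cohomology in degrees at least $2+r-s$. Hence
\begin{equation}\label{range}
\pi\colon\Hom(X,Y)\xrightarrow{\ \sim\ }\Hom(\pi X,\pi Y)\qquad\text{if } s\le r+1.
\end{equation}

\begin{lemma}\label{cat-to-coll}
The modules $S_i$ are perfect and $\pi S_i=0$. They form a non-degenerate spherical collection of type $Q$. If $\cC$ is $2$-Calabi--Yau, this collection is balanced.
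\end{lemma}

\begin{proof}
\textbf{Step 1: resolutions.} Lift the exchange maps at $k$ to $\add B$, and put
\[
X=\Cone(P_k\to P_{E'}),\qquad X'=\Cone(P_E\to P_k)[-1].
\]
Then $\pi X\cong T_k^*\cong\pi X'$. By \eqref{range}, this isomorphism lifts to a map $g\colon X\to X'$, and $H^m(g)$ is bijective for $m\le0$. The object $X$ has no cohomology in positive degrees. The only such cohomology of $X'$ is
\[
H^1X'=\operatorname{coker}\bigl(\Hom(T,E)\to\Hom(T,T_k)\bigr)=S_k.
\]
Thus $S_k\cong\Cone(g)[1]$. This object lies in $\per_{[0,3]}$ and is killed by $\pi$. For an $H^0B$-module $M$, the spaces $\Ext_B^*(S_k,M)$ are therefore the cohomology of
\begin{equation}\label{res}
\Hom(P_k,M)\to\Hom(P_E,M)\to\Hom(P_{E'},M)\to\Hom(P_k,M).
\end{equation}
The three maps come from radical maps in $\add T$, so they vanish if $M$ is simple. This gives Definition \ref{def:sph}(1), the type $Q$, and condition (2) for $m\ne1,2$.

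\textbf{Step 2: the pairings.} For $j\ne k$, let $S'_j$ be the module defined by \eqref{tilt}. The components of $T_k\to E'$ form a basis of the irreducible maps starting at $T_k$, so
\begin{equation}\label{bij}
\Hom(P_{E'},S'_j)\longrightarrow\Hom(P_k,S'_j)
\end{equation}
is bijective. By \eqref{res}, this map is identified with the connecting map
\[
\Ext^2(S_k,S_j)\to\Ext^3(S_k,S_k)\otimes D\Ext^1(S_j,S_k).
\]
This proves condition (2) for $m=2$; for $j=k$ both spaces in that pairing vanish. The case $m=1$ follows by applying the same argument to $\cC^{op}$ and using the duality $D$ between $\Dfd(B^{op})$ and $\Dfd(B)$.

\textbf{Step 3: mutation.} Put $P'_k=X$ and $P'_j=P_j$ for $j\ne k$. Then $P'=\bigoplus P'_i$ is a silting mutation of $B$, so it generates $\per B$ and has no positive self-extensions \cite{AI}. By \eqref{range}, the map $\REnd(P')\to\REnd(\mu_kT)$ is bijective on cohomology in degrees $\le0$. Hence $\REnd(P')\simeq B_{\mu_kT}$, and $B_{\mu_kT}$ is derived equivalent to $B$.

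Under this equivalence the simple modules correspond to the objects $Y_j$ such that $\Hom(P'_i,Y_j[m])$ is $K$ for $i=j$, $m=0$, and is zero otherwise. The objects $S_k[1]$ and $S'_j$ have this property, by \eqref{bij}. So $\mu_k\cS_T$ is equivalent to $\cS_{\mu_kT}$. By induction, $\cS_T$ is non-degenerate.

\textbf{Step 4: duality.} Suppose that $\cC$ is $2$-Calabi--Yau, and put $\Lambda=H^0B$. Then $H^2\mathbb A\cong D\Lambda$ as bimodules. A finite dimensional $\Lambda$-module $L$ lies in $\per_{[0,3]}$, and $\RHom_B(L,\mathbb A)=0$ because $\pi L=0$. Using these facts and \eqref{trunc}, we obtain natural isomorphisms of left $\Lambda$-modules
\[
\Ext^3_B(L,\Lambda)\cong\Ext^3_B(L,B)\cong\Ext_B^2(L,\tau_{\ge2}\mathbb A)\cong\Hom_\Lambda(L,D\Lambda)\cong DL.
\]
The functor $\Ext_B^3(L,-)$ is right exact on $\Lambda$-modules. Therefore
\[
\Ext^3_B(L,M)\cong M\otimes_\Lambda DL\cong D\Hom_\Lambda(M,L).
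\]
By Step 3, the same holds for every iterated mutation.
\end{proof}

\begin{lemma}\label{coll-to-cat}
The dg algebra $B_T$ is quasi-isomorphic over $l$ to the model $B(\cS_T)$. The functor $\pi$ induces an equivalence $\per B_T/\Dfd(B_T)\to\cC$.
\end{lemma}

\begin{proof}
Put $S=\bigoplus S_i$ and $\mathsf E=\REnd_B(S)$. Since $S$ is perfect, $\RHom_B(S,-)$ is fully faithful on the localizing subcategory generated by $S$. The cohomology of $DB$ lies in non-negative degrees and is finite dimensional in each degree. So $DB$ is the union of its truncations $\tau_{\le N}DB\in\Dfd(B)$, and it belongs to that subcategory. Its image is $DS$, which is the augmentation module $l$ of $\mathsf E$. Consequently
\[
B\simeq DDB\simeq\REnd_B(DB)\simeq\REnd_{\mathsf E}(l).
\]
The last dg algebra is computed by the dual bar construction. This proves the first claim.

By Lemma \ref{cat-to-coll}, the category $\Dfd(B)$ is contained in $\per B$ and is killed by $\pi$. Let $X,Y\in\per B$. The maps $\tau_{\le-N}X\to X$ have cones in $\Dfd(B)$. For large $N$, they factor through any given map to $X$ with such a cone. Hence the morphism space from $X$ to $Y$ in the quotient is
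\[
\varinjlim_N\Hom(\tau_{\le-N}X,Y).
\]
The object $\tau_{\le-N}X$ is perfect with cohomology in degrees $\le-N$, so it lies in $\per_{[N,N']}$ for some $N'$. By \eqref{range}, the limit is $\Hom(\pi X,\pi Y)$. The induced functor is thus fully faithful. It is essentially surjective because $\cC=\add T*\add T[1]$.
\end{proof}

\subsection{The recognition theorem}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{cat-to-coll}, the collection $\cS_T$ is non-degenerate of type $Q$, and it is balanced in case (2). In case (1) we have $Q\in\cL$ by Proposition \ref{positroid}. So Theorem \ref{collections} gives $B(\cS_T)\cong\Gamma$, where $\Gamma=\Gamma(Q,W_Q)$. Lemma \ref{coll-to-cat} now yields an equivalence $\cC_{(Q,W_Q)}\to\cC$ taking $e_i\Gamma$ to $T_i$. It is induced by dg functors, so the chosen enhancement of $\cC$ is quasi-equivalent to the dg quotient of $\per\Gamma$ by $\Dfd(\Gamma)$. That enhancement was arbitrary, which proves uniqueness.
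\end{proof}

\begin{remark}\label{rem:open}
The Calabi--Yau assumption cannot be dropped in Theorem \ref{B}(2). Let $g\ne1$ be an automorphism of $\mathbb P^1_{\mathbb C}$, and form the orbit category of $\mathcal D^b(\operatorname{coh}\mathbb P^1)$ by $g^*\tau^{-1}[1]$, as in \cite{K05}. Since $g^*$ fixes every line bundle up to isomorphism, the usual cluster tilting objects and exchange triangles make it a categorification of the Kronecker quiver. Its Serre functor is $g^*[2]$, which differs from $[2]$ on skyscraper sheaves.

We have not been able to remove the condition on scalar vertices. It is used only in Step 1 of Proposition \ref{glue}. Without it, one must decide whether the twist by a non-scalar central unit can be undone in the dg algebra. Thus Theorem \ref{B}(2) is not proved here for the whole class $\cP$.
\end{remark}

\section{Applications}

In this section $K=\mathbb C$.

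\subsection{Lifting cluster automorphisms}
Let $\cA_Q$ be the cluster algebra of $Q$ with trivial coefficients, and let $\Aut(\cA_Q)$ be its group of cluster automorphisms. Let $(Q,W)$ be non-degenerate and Jacobi-finite, and let $T$ be the canonical cluster tilting object of $\cC=\cC_{(Q,W)}$. The cluster tilting objects reachable from $T$ correspond to the clusters of $\cA_Q$ \cite{CKLP}.

Following \cite{CZ}, let $\Aut_T(\cC)$ be the group of covariant and contravariant triangle auto-equivalences which take $T$ to a reachable object. Two of them are identified if they agree on each $T_i$ up to isomorphism. There is a natural embedding
\begin{equation}\label{emb}
\Aut_T(\cC)\hookrightarrow\Aut(\cA_Q),
\end{equation}
and \cite[Conjecture 3.2]{CZ} asserts that it is bijective.

\begin{Theorem}\label{lift}
Let $(\cC,T)$ be as in Theorem \ref{B}. Suppose that $(\cC,T')$ is a categorification of $Q'$, where $T'$ need not be reachable from $T$. Then every isomorphism $Q\to Q'$ is induced by a triangle auto-equivalence taking $T$ to $T'$, and every isomorphism $Q\to Q'^{op}$ by a contravariant one. In particular, \eqref{emb} is bijective.
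\end{Theorem}

\begin{proof}
Label the summands of $T'$ by means of the given isomorphism. Apply Theorem \ref{B} to $(\cC,T)$ and to $(\cC,T')$, respectively $(\cC^{op},T')$, and compose one equivalence with the inverse of the other. A cluster automorphism is determined by such a quiver isomorphism with $T'$ reachable, so the last claim follows.
\end{proof}

\subsection{Counterexamples for general quivers}
The second conjecture \cite[Conjecture 3.3]{CZ} concerns mutation equivalent non-degenerate QPs $(Q,W)$ and $(Q',W')$. Part (1) says that they are right equivalent if $Q'\cong Q$. Part (2) says that $(Q',W')$ is right equivalent to $(Q^{op},W^{op})$ if $Q'\cong Q^{op}$. We disprove its weakest form, in which the vertices may be relabelled freely.

Let $Q_r$ have vertices $u,v,1,\dots,r$ and arrows
\[
a_s\colon u\to s,\qquad b_s\colon s\to v\quad(1\le s\le r),\qquad c_1,c_2\colon v\to u.
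\]
This quiver occurs in the cluster category of a projective line with $r$ points of weight two. The idea of the example is that the auto-equivalences of that category depend on the positions of the points, as shown by Barot--Kussin--Lenzing \cite{BKL}. We argue directly, so as to cover every non-degenerate potential.

\begin{Theorem}\label{counter}
Let $r\ge6$, and let $W$ be any non-degenerate potential on $Q_r$.
\begin{enumerate}
\item The QP $(Q_r,W)$ is Jacobi-finite.
\item The image of \eqref{emb} has index at least $(r-3)!$.
\item The mutation class of $(Q_r,W)$ contains at least $2^r/r^4$ QPs with isomorphic quivers, no two of which are right equivalent under any relabelling of the vertices. Their common quiver is isomorphic to its opposite.
\end{enumerate}
\end{Theorem}

\begin{proof}
The cubic part of $W$ is $\sum_s\ell_sb_sa_s$, with $\ell_s\in U=\mathbb Cc_1\oplus\mathbb Cc_2$. Mutation at $s$ leaves a $2$-cycle unless $\ell_s\ne0$. After this mutation, the space of arrows from $v$ to $u$ is $U/\mathbb C\ell_s$. A further mutation at $s'\ne s$ leaves a $2$-cycle unless $\ell_{s'}$ is non-zero in this quotient. So the $\ell_s$ define $r$ distinct points of $\mathbb P(U)$. Let $G\subseteq\mathfrak S_r$ consist of the permutations of these points induced by projective transformations. Such a transformation is determined by the images of three points, so $|G|\le r(r-1)(r-2)$.

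(1) Put $J=J(Q_r,W)$. In its associated graded algebra we have
\[
\ell_sb_s=0,\qquad a_s\ell_s=0,\qquad \sum_s\phi(\ell_s)b_sa_s=0\quad(\phi\in DU).
\]
The first two relations give $a_sUb_{s'}=0$ for $s\ne s'$. The third expresses $b_sa_s$ through the $b_{s'}a_{s'}$ with $s'\ne s$, so $a_sUb_sa_s=0$ as well. Every path of length six has a subpath of the form $a_sc_ib_{s'}a_{s'}$. Hence the associated graded algebra, and therefore $J$, is finite dimensional.

(2) The group $\mathfrak S_r$ acts on $Q_r$ and so embeds in $\Aut(\cA_{Q_r})$. If $\rho\in\mathfrak S_r$ lifts to an auto-equivalence, the lift is covariant. It induces an automorphism of $J=\End(T)$ which permutes the vertices by $\rho$. The line $\mathbb C\ell_s$ is the kernel of the map $U\to\operatorname{rad}^2J/\operatorname{rad}^3J$ given by $c\mapsto cb_s$. So the induced automorphism of $U$ permutes these lines by $\rho$, and $\rho\in G$. The index is therefore at least $r!/|G|\ge(r-3)!$.

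(3) Put $m=\lfloor r/2\rfloor\ge3$. For an $m$-subset $I$ of $\{1,\dots,r\}$, let $\mu_I$ be the composite of the mutations at its elements. These mutations commute, because the vertices are pairwise non-adjacent. In $\mu_IQ_r$ the arrows at the vertices of $I$ are reversed, and $c_1,c_2$ are replaced by $m-2$ arrows from $u$ to $v$. All these quivers are isomorphic, and exchanging $u$ and $v$ identifies each with its opposite.

An isomorphism $\mu_IQ_r\to\mu_{I'}Q_r$ fixes $u$ and $v$, and is given by some $\rho\in\mathfrak S_r$ with $\rho(I)=I'$. Suppose that it makes $\mu_I(Q_r,W)$ and $\mu_{I'}(Q_r,W)$ right equivalent. Mutating back, we find that $\rho(W)$ is right equivalent to $W$. As in (2), this forces $\rho\in G$. The number of classes is thus at least the number of $G$-orbits on $m$-subsets, which is at least
\[
\frac{1}{r(r-1)(r-2)}\binom rm\ge\frac{2^r}{(r+1)r(r-1)(r-2)}\ge\frac{2^r}{r^4}.\qedhere
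\]
\end{proof}

Non-degenerate potentials on $Q_r$ exist by \cite[Corollary 7.4]{DWZ}. So Theorem \ref{counter}(2) disproves the lifting conjecture, and no choice of potential repairs it. For $r\ge17$ we have $2^r>r^4$, and Theorem \ref{counter}(3) disproves part (1) of the second conjecture. It also disproves part (2), which would make all these QPs right equivalent to the opposite of one of them, and hence to each other. Together with Theorem \ref{lift}, this proves Theorem \ref{C}.

\end{document}
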